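\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{nota}{Notation}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\X{\mathfrak{X}}
\def\G{\Gamma}
\def\Ch{\widehat{C}}
\def\Q{\mathbb{Q}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gal}{Gal}
\begin{document}
\title{On primitive association schemes with a cyclic group having few orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph or an association scheme is called a $k$-circulant if it has an
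automorphism with $k$ orbits, all of the same length. By a theorem of Schur, a
primitive circulant scheme of composite order has rank $2$. Kov\'acs, Maru\v{s}i\v{c}
and Muzychuk extended a theorem of Wielandt by showing that a primitive bicirculant
scheme of twice odd prime power order has rank at most $3$ (Trans.~Amer.~Math.~Soc., 2010).
We show that, for every $k\ge 2$ and with no condition on the order, the rank of a
primitive $k$-circulant scheme is bounded in terms of $k$. As a consequence, the
distance-regular $k$-circulants other than cycles have diameter bounded in terms of $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Graphs, permutation groups and association schemes are assumed to be finite, and
schemes need not be commutative. A graph or a scheme is a {\em $k$-circulant} if it admits a
semiregular cyclic group of automorphisms with $k$ orbits. For $k=1$ and $k=2$ one
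speaks of {\em circulants} and {\em bicirculants}.

The study of highly symmetric $k$-circulants usually starts from the fact that the
primitive ones are very restricted. For instance, Kov\'acs and Ruff~\cite{KR},
working on questions of Jajcay et al.~\cite{JMSV}, determined the edge-transitive
bicirculants of twice odd order and valence at least $6$ in which an orbit induces a
cycle. Their proof rests on M\"uller's list of the primitive groups containing a cyclic
subgroup with two orbits~\cite{M}. This list, like its extension to four orbits by Guest et
al.~\cite{GMPS}, depends on the classification of finite simple groups. It gives no
information on graphs whose regularity is only combinatorial, such as strongly regular
or distance-regular graphs.

For these one needs theorems on association schemes, and few are known. Schur proved
that a primitive circulant scheme has rank $2$ or prime order (see
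\cite[Section~25]{W2}). Wielandt~\cite{W1} showed that a primitive group of degree $2p$,
$p$ a prime, has rank at most $3$, and Neumann studied the degree $3p$ (see
\cite{AC}). Kov\'acs, Maru\v{s}i\v{c} and Muzychuk~\cite{KMM} removed the transitive group
from Wielandt's theorem: a primitive bicirculant scheme of order $2p^e$, $p$ an odd prime,
has rank at most $3$. Distance-regular circulants were classified by Miklavi\v{c} and
Poto\v{c}nik~\cite{MP}. Beyond these, the results we know of concern special classes,
such as Cayley graphs of dihedral or dicyclic groups~\cite{HDL,MP2}, and strongly regular
graphs with $k\le 3$ (see~\cite{KMM2}). Two questions arise.

\begin{enumerate}[{\rm (1)}]
\setlength{\itemsep}{0.25\baselineskip}
\item Is there a theorem of the Schur--Wielandt type for every number of orbits and
every order?
\item Can distance-regular $k$-circulants other than cycles have arbitrarily large
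diameter when $k$ is fixed?
\end{enumerate}

In this paper we answer both. Semiregularity may be lost in quotients, so we work with
a slightly larger family.

\begin{nota}
For an integer $k\ge 2$, let $\PP(k)$ be the family of pairs $(\X,C)$ such that $\X$ is
a primitive association scheme, $C$ is a cyclic group of automorphisms of $\X$ with at
least $2$ and at most $k$ orbits, and all point stabilisers in $C$ have order at most $k$.
\end{nota}

\begin{thm}\label{main}
For every $k\ge 2$ there is a constant $c(k)$ with the following property. If
$(\X,C)\in\PP(k)$ and $\X$ has $N$ points, then the rank of $\X$ is at most $c(k)$, and
every non-principal irreducible character of $\X$ has multiplicity at least $N/c(k)$.
In particular, this holds for every primitive $k$-circulant association scheme.
\end{thm}

The theorem applies to the orbital scheme of a primitive group containing such a
subgroup $C$, and its proof does not use the classification of finite simple groups. We argue by
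compactness and obtain no explicit value of $c(k)$. The statement fails for one orbit,
because of the cyclotomic schemes of prime order. It fails for abelian groups, because the
Hamming scheme $H(s,3)$ admits a semiregular group $\mathbb{Z}_3^{s-1}$ with three orbits.
The bound on the multiplicities needs a condition on the stabilisers, because the lattice
graph $L_2(q)$ has an automorphism with two orbits, of lengths $q$ and $q(q-1)$.

We give two applications to graphs.

\begin{thm}\label{drg}
For every $k\ge 1$, the distance-regular $k$-circulants of valence at least $3$ have
diameter bounded in terms of $k$.
\end{thm}

\begin{cor}\label{graphs}
Let $k\ge 2$, and let $\G$ be a connected $k$-circulant of valence $d$ which is
vertex-primitive, or is a primitive distance-regular graph. Then $\G$ has diameter less
than $c(k)$, its eigenvalues other than $d$ have absolute value at most $\sqrt{c(k)d}$,
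and the number of neighbours of any vertex in any of the $k$ orbits differs from $d/k$ by
at most $\sqrt{c(k)d}$. For each $k$, only finitely many such graphs have an orbit
inducing a cycle.
\end{cor}

Section~\ref{sec:known} collects the tools. The use of Galois conjugation goes back to
Burnside and Schur, and that of spherical embeddings and entrywise products of idempotents
is standard (see~\cite{BI,BCN}). In Section~\ref{sec:dist} we show that the points of a
scheme in $\PP(k)$ are uniformly separated in its rational spherical embeddings. In
Section~\ref{sec:rat} we deduce that these embeddings have dimension proportional to $N$,
using the theorems of Balog--Szemer\'edi--Gowers and Green--Ruzsa. In both sections a
counterexample is forced to resemble a Hamming scheme, and the contradiction comes from
the fact that a cyclic group has at most one subgroup of each order.
Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and the applications in
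Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:known}
\subsection{Association schemes}
An {\em association scheme} $\X$ on a set $\Omega$ of $N$ points is a partition of
$\Omega\times\Omega$ into {\em relations}, which contains the diagonal and is closed under
transposition, such that the adjacency matrices $A_S$ of the relations span a complex
algebra $\A$. The {\em rank} of $\X$ is the number of relations. The scheme is
{\em primitive} if every non-diagonal relation is a connected digraph. An
{\em automorphism} is a permutation of $\Omega$ preserving each relation.

The algebra $\A$ is semisimple and acts on $V=\mathbb{C}^\Omega$, whose standard basis we
denote by $(e_v)$. Its matrices have constant diagonal and constant row sums. It contains
the all-ones matrix $J$, and it is closed under the entrywise product $\circ$ and under
applying any function to the entries of a matrix. A {\em projection} is a Hermitian
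idempotent. For a projection $0\ne F\in\A$ let $m_F$ be its rank, so that
$F(v,v)=m_F/N$, and put
$$
x_v=\frac{Fe_v}{\|Fe_v\|},\qquad
\delta(v,w)=\tfrac12\|x_v-x_w\|^2=1-\frac{\operatorname{Re}F(v,w)}{F(v,v)}.
$$
The value $\delta(v,w)$ depends only on the relation $S$ containing $(v,w)$, and is also
written $\delta(S)$ or $\delta^F(S)$. If $\X$ is primitive and $FJ=0$, then the vectors
$x_v$ are pairwise distinct.

Let $\psi$ be an irreducible character of $\A$ with multiplicity $m_\psi$ in $V$. Its
central idempotent $E_\psi$ is a projection of rank $\psi(1)m_\psi$, and every $A\in\A$
with $AE_\psi\ne0$ has rank at least $m_\psi$. The {\em principal} character has
idempotent $J/N$. The group $\gal(\overline\Q/\Q)$ acts entrywise on the remaining
$E_\psi$, and we denote by $\E$ the set of the sums of its orbits. Thus $\E$ consists of
rational symmetric central projections. The characters $\psi$ with $EE_\psi\ne 0$ are the
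{\em constituents} of $E\in\E$.

\subsection{Characters of the cyclic group}
From now on $(\X,C)\in\PP(k)$ and $n=|C|$. Then $n/k\le N\le kn$, and every $C$-orbit has
at least $N/k^2$ points. Let $\Ch$ be the character group of $C$, and let $\perp$ denote
annihilators. A {\em class} is the set of all characters of a given order, and a subset of
$\Ch$ is {\em rational} if it is a union of classes. Subgroups are rational, and so is
$$
\Phi(c)=\{\chi\in\Ch:\chi(c)\ne1\}\qquad(c\in C).
$$

The group $C$ acts on $V$ by $e_v\mapsto e_{v^c}$. Let $\Pi_\chi$ be the projection
onto the subspace $V_\chi$ on which $C$ acts by $\chi$. This is an $\A$-module of
dimension at most $k$; in particular, $\psi(1)\le k$ for all $\psi$. For $Y\subseteq\Ch$
and a projection $0\ne F\in\A$, put
$$
\Pi_Y=\sum_{\chi\in Y}\Pi_\chi,\quad \|y\|_Y=\|\Pi_Yy\|,\quad
\delta_Y(v,w)=\tfrac12\|x_v-x_w\|_Y^2,\quad \mu_F(Y)=\frac{\tr(F\Pi_Y)}{m_F}.
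$$
Then $\delta_Y$ is additive in $Y$, and $\sqrt{\delta_Y}$ is a $C$-invariant
pseudometric. The support of the probability measure $\mu_F$ is denoted by $\supp F$.
As $\mu_F(Y)$ is the mean of $\|x_v\|_Y^2$ over $v\in\Omega$, we have
\begin{equation}\label{eq:mass}
\|x_v\|_Y^2\le k^2\mu_F(Y)\le k^3|Y|/m_F .
\end{equation}
If $F\in\E$, then $\mu_F$ is constant on each class.

When $\chi$ runs over a class, $\chi(c)$ runs uniformly over the primitive $f$-th roots of
unity for some $f$. The mean of these roots has absolute value at most $1/\varphi(f)$, and
lies in $[-1,\frac12]$ if $f>1$. They become equidistributed as $f\to\infty$, which gives
the following fact.

\begin{quote}
$(*)$ For every $\gamma>0$ there are $\eps>0$ and $f_0$ such that, for $f>f_0$, every disc
of radius $\eps$ contains fewer than $\gamma\varphi(f)$ primitive $f$-th roots of unity.
\end{quote}

\begin{lem}\label{basic}
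Let $E\in\E$, let $x_v$, $\delta$ and $\mu$ be defined by $E$, let $Y$ be rational and let
$c\in C$.
\begin{enumerate}[{\rm (1)}]
\item All constituents of $E$ have the same multiplicity in $\Pi_YV$, and
$\tr(AE\Pi_Y)=\mu(Y)\tr(AE)$ for every $A\in\A$.
\item The mean of $\delta_Y$ over a relation $S$ is $\delta(S)\mu(Y)$.
\item The mean of $\delta_Y(v,v^c)$ over $v\in\Omega$ is
$\sum_{\chi\in Y}\mu(\chi)(1-\chi(c))$. It lies between $\frac12\mu(Y\cap\Phi(c))$ and
$2\mu(Y\cap\Phi(c))$.
\item For every $\gamma>0$ there is $\eps>0$, depending only on $\gamma$, such that the set
of $\chi\in\Phi(c)$ with $|\chi(c)-1|\le\eps$ has measure at most $\gamma\mu(\Phi(c))$.
Hence, for every $v$,
$$
\|x_v\|^2_{Y\cap\Phi(c)}\le 2\eps^{-2}\delta_Y(v,v^c)+k^2\gamma\mu(\Phi(c)).
$$
\end{enumerate}
\end{lem}
\begin{proof}
The module $\Pi_YV$ is defined over $\Q$, so Galois conjugate characters occur in it
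equally often. This gives (1), and (2) follows by taking $A=A_S$. Parts (3) and (4) follow
from the identity
$2\delta_Y(v,v^c)=\sum_{\chi\in Y}|\chi(c)-1|^2\|\Pi_\chi x_v\|^2$, the above facts on
roots of unity, and \eqref{eq:mass}.
\end{proof}

\subsection{Voltages}\label{sub:volt}
Fix a non-diagonal relation $R$, of valence $d$. Its {\em Laplacian} is
$\LL=I-(A_R+A_R^T)/(2d)$. By lifting a spanning tree of the quotient graph we choose
representatives $v_1,v_2,\dots$ of the $C$-orbits, the {\em base points}, which induce a
connected subgraph of $R\cup R^T$.

For a relation $S$, an {\em $S$-triple} is a triple $(i,l,g)$ with $g\in C$ and
$(v_i,v_l^g)\in S$, and $g$ is its {\em voltage}. A {\em random} $S$-triple is obtained
by choosing $(v,w)\in S$ uniformly, writing $v=v_i^a$ and $w=v_l^b$ with $a$ and $b$ chosen
uniformly and independently among the possible elements, and setting $g=b/a$.

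The voltages of $R$ generate a subgroup $D$ containing all point stabilisers, and
$\bigcup_iv_i^D$ is closed under $R$. Hence they generate $C$. If $g$ is one of them, then
$v$ and $v^g$ are at distance less than $2k$ in $R\cup R^T$ for every $v$.

\subsection{Additive combinatorics}
The {\em energy} of a subset $X$ of an abelian group is the number of solutions of
$\chi_1\chi_2=\chi_3\chi_4$ in $X$. We write $Q^j$ for the $j$-fold product set of $Q$.
The next statement combines the Balog--Szemer\'edi--Gowers theorem (see
\cite[Section~2.5]{TV}) with the theorem of Green and Ruzsa~\cite{GR}. The set $Q$ in it is a
coset progression of bounded dimension.

\begin{thm}\label{GR}
For every $K$ there is $K'$ such that the following holds. If $|X|\le m$ and $X$ has
energy at least $m^3/K$, then there is a set $Q$ with $|Q|\le K'm$, $|X\cap Q|\ge m/K'$
and $|Q^j|\le j^{K'}|Q|$ for all $j\ge1$.
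\end{thm}

\subsection{Asymptotic notation}
In Sections~\ref{sec:dist}--\ref{sec:proof}, $k$ is fixed and $(\X,C)$ runs over a sequence
in $\PP(k)$ with $n\to\infty$. We pass to subsequences whenever convenient. We write
$a\gtrsim b$ for $b=O(a)$, and $a\asymp b$ if also $a=O(b)$. Error terms are uniform in the
points, group elements and sets of characters involved. Note that $m_E\to\infty$ for
$E\in\E$, because $\supp E$ is a rational set of size at most $m_E$ which generates $\Ch$.

\section{The minimal distance}\label{sec:dist}
Let $\alpha>0$ be the least value of $\delta^E(R)$, where $E\in\E$ and $R$ is a
non-diagonal relation. An element $c\ne 1$ moves all points of some orbit, so
Lemma~\ref{basic}(3) gives
\begin{equation}\label{eq:faith}
\mu_{E'}(\Phi(c))\ge\alpha/(2k^2)\quad\text{for all }E'\in\E\text{ and }1\ne c\in C.
\end{equation}
The aim of this section is the following result.

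\begin{prop}\label{gap}
$\alpha\gtrsim1$.
\end{prop}

The notation below is kept until the end of the section.
\medskip

\begin{quote}
$E$ and $R$ attain the minimum $\alpha$. The objects $x_v$, $\delta$ and $\mu$ are defined
by $E$, and $\LL$ and the base points by $R$.
\\[+1ex]
$\nu_S(\chi)$ is the probability that the voltage $g$ of a random $S$-triple satisfies
$\chi(g)\ne1$, and $\nu=\nu_R$. These functions are constant on classes.
\end{quote}

\begin{lem}\label{lower}
There is $\kappa\in(0,1]$, depending only on $k$, such that $\nu(\eta)\ge\kappa\alpha$ for
all $1\ne\eta\in\Ch$.
\end{lem}
\begin{proof}
If $\eta$ is non-trivial on a point stabiliser, then $\nu(\eta)\ge1/(2k^2)$, which suffices.
Otherwise, let $Y$ be the class of $\eta$. For $\chi\in Y$ the function
$v_i^g\mapsto\chi(g)^{-1}$ lies in $V_\chi$, and its Rayleigh quotient for $\LL$ is at most
$2\nu(\eta)$. So the spectral projection $P\in\A$ of $\LL$ for the interval
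$[0,2\nu(\eta)]$ is non-zero on $V_\chi$. At most $k$ members of $\E$ have $Y$ in their
support. Hence, for one of them, say $E'$, the projection $F=PE'$ satisfies
$\tr(F\Pi_Y)\ge|Y|/k$.

By Lemma~\ref{basic}(1), $\mu_F$ and $\mu_{E'}$ agree on rational sets. As
$\mu_{E'}(Y)\le k|Y|/m_{E'}$, we find $m_F\ge m_{E'}/k^2$, and so $\mu_F\le k^2\mu_{E'}$.
Let $c\ne1$ be a voltage of $R$. By Lemma~\ref{basic}(4) with $\gamma=1/(2k^2)$,
$$
\sum_\chi\mu_F(\chi)|\chi(c)-1|^2\ge\tfrac12\eps^2\mu_{E'}(\Phi(c)).
$$
The left-hand side is the mean of $2\delta^F(v,v^c)$, which is at most $8k^2\delta^F(R)$.
Since $\delta^F(R)=\tr(\LL F)/m_F\le2\nu(\eta)$, the lemma follows from \eqref{eq:faith}.
\end{proof}

Assume from now on, for a contradiction, that $\alpha\to0$. Define the constants
$$
K=128k^2/\kappa,\qquad j_0=\lceil15K/\kappa\rceil,\qquad t_j=\big(\kappa/(3000K)\big)^j.
$$
For $(v,w)\in R$ and $1\le j\le j_0$ let
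$$
\Lambda_j(v,w)=\{z\in\Omega:\max(\delta(v,z),\delta(w,z))\le(1+t_j)\alpha\}.
$$
Its size is a sum of intersection numbers, so it does not depend on $(v,w)$. We will show
that, for some $j$, many of these sets are blocks for $C$; they play the role of the
lines of a Hamming scheme. Choose $z\in\Lambda_j(v,w)$ for which
$\max(\delta(v,z),\delta(w,z))$ is largest, and let $S_j$ and $S_j'$ be the relations
containing $(v,z)$ and $(w,z)$. The same two relations serve for all $(v,w)\in R$. Let
$\mathcal S$ consist of $R$ and all $S_j$ and $S'_j$.

If $g$ is a voltage of some $S\in\mathcal S$, then $\delta(v,v^g)\le4k^2\alpha$ for all
$v$ by the triangle inequality. By Lemma~\ref{basic}(3),
\begin{equation}\label{eq:short}
\mu(\Phi(g))\le8k^2\alpha,\quad\text{and hence}\quad
\sum_\chi\mu(\chi)\nu_S(\chi)\le8k^2\alpha.
\end{equation}
For every prime $p$ there is a voltage $g$ of $R$ such that $\la g\ra$ contains the Sylow
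$p$-subgroup of $C$. Thus the characters of order divisible by $p$ also have measure at most
$8k^2\alpha$.

Let $Z$ consist of the trivial character, the characters whose order has a prime divisor
at most $\alpha^{-1/2}$, and the $\chi$ with $\nu_S(\chi)>\alpha^{1/2}$ for some
$S\in\mathcal S$. It is rational, and $\mu(Z)=o(1)$. Put
$$
Y(g)=\Phi(g)\setminus Z,
$$
and write $Y(p)$ for $Y(h)$ when $h$ has prime order $p$.

The measure $\beta(Y)=\sum_i\delta_Y(v_1,v_i)$ on $\Ch$ has total mass $O(\alpha)$. So, for
a random $S$-triple $(i,l,g)$ with $S\in\mathcal S$, the mean of $\beta(Y(g))$ is
$O(\alpha^{3/2})$. The mean of $\delta_Z(v_i,v_l^g)$ is $o(\alpha)$ by
Lemma~\ref{basic}(2). We can therefore fix a sequence $\eps_0\to0$ such that, with
probability $1-o(1)$,
$$
\beta(Y(g))\le\eps_0\alpha\quad\text{and}\quad\delta_Z(v_i,v_l^g)\le\eps_0\alpha.
$$
A triple satisfying these inequalities is called {\em typical}. It is {\em clean} if,
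moreover, $i=l$.

Two estimates will be used repeatedly. First, if $g$ is the voltage of a typical triple and
$Y\subseteq Y(g)$ is rational, then
\begin{equation}\label{eq:cover}
\delta_Y(v_i^a,v_l^b)=\mu(Y\cap\Phi(b/a))+o(\alpha)\quad\text{for all }i,l\text{ and all }a,b\in C.
\end{equation}
Indeed, $\|x_v\|_Y=O(\sqrt\alpha)$ by \eqref{eq:mass}, and the vectors $x_{v_i}$ are within
$o(\sqrt\alpha)$ of each other in this seminorm. So the left-hand side is within
$o(\alpha)$ of the mean of $\delta_Y(v,v^{b/a})$. Now apply Lemma~\ref{basic}(3), noting
that the orders of the characters in $Y$ have only large prime divisors. Second,
Lemma~\ref{basic}(4) shows that, if $\mu(\Phi(g))=O(\alpha)$, then
\begin{equation}\label{eq:powers}
\delta_Z(v,v^g)=o(\alpha)\ \Longrightarrow\
\delta_Z(v,v^h)=o(\alpha)\text{ for all }h\in\la g\ra.
\end{equation}

\begin{lem}\label{clean}
Let $S\in\mathcal S$.
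\begin{enumerate}[{\rm (1)}]
\item If $g$ is the voltage of a clean $S$-triple, then $\mu(Y(g))=\delta(S)+o(\alpha)$,
and $\mu(Y(p))\ge\alpha-o(\alpha)$ for every prime $p>k$ dividing $\ord g$.
\item With probability $1-o(1)$, a random $S$-triple $(i,l,g)$ is typical, and is either clean
or satisfies $\mu(Y(g))\le\delta(S)-\alpha+o(\alpha)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Let the triple be $(i,i,g)$. By \eqref{eq:cover} and \eqref{eq:powers},
$\delta(v_i,v_i^h)=\mu(Y(h))+o(\alpha)$ for all $h\in\la g\ra$. If $h$ has prime order
$p>k$, then $v_i^h\ne v_i$, and so $\delta(v_i,v_i^h)\ge\alpha$.

(2): Given $(i,l)$, choose a second random $S$-triple $(i,l,g')$ independently of the
first. The pairs $(i,l)$ of probability less than $\alpha^{1/4}$ may be ignored. For the
others, $\chi(g')\ne1$ has conditional probability at most $\alpha^{1/4}$ whenever
$\chi\notin Z$. So, with probability $1-o(1)$, both triples are typical and
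$\mu(Y(g)\cap Y(g'))=o(\alpha)$. Assume that this happens and that $i\ne l$.

Let $h$ be the element whose $p$-part, for each prime $p$, is one of the $p$-parts of $g$
and $g'$, chosen to have the smaller order. Then $h\in\la g\ra\cap\la g'\ra$ and
$h/g\in\la g'/g\ra$. We estimate $\delta(v_i,v_l^h)$ on three sets of characters.
Typicality gives $\delta_Z(v_l^g,v_l^{g'})=o(\alpha)$, so
$\delta_Z(v_l^g,v_l^h)=o(\alpha)$ by \eqref{eq:powers}, and $Z$ contributes $o(\alpha)$.
By \eqref{eq:cover}, $Y(g)$ contributes at most $\mu(Y(g)\cap Y(g'))+o(\alpha)=o(\alpha)$.
The remaining characters satisfy $\chi(g)=\chi(h)=1$. They therefore contribute as much as
they do to $\delta(v_i,v_l^g)$, namely $\delta(S)-\mu(Y(g))+o(\alpha)$. The total is at
least $\alpha$ because $v_i\ne v_l^h$.
\end{proof}

\begin{lem}\label{good}
There are $j\le j_0$ and a set of clean $R$-triples, called {\em good}, which has
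probability $\gtrsim1$, such that the following hold for $Y=Y(g)$ whenever $g$ is the
voltage of a good triple.
\begin{enumerate}[{\rm (1)}]
\item The voltage $g'$ of a random $R$-triple satisfies $\mu(Y\cap Y(g'))\ge\alpha/2$ with
probability at most $5K\alpha$.
\item If $h\in C$ and $\mu(Y\setminus Y(p))\le2t_j\alpha$ for all primes $p>k$ dividing
$\ord h$, then $\mu(Y(h)\setminus Y)\le t_j\alpha/100$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\nu'(\chi)$ be the probability that a random $R$-triple is not clean and has
$\chi\in Y(g)$. By Lemma~\ref{clean}(2) and \eqref{eq:short},
$\sum_\chi\mu(\chi)\nu'(\chi)=o(\alpha)$. On the other hand, the mean of $\mu(Y(g))$ is at
least $(\kappa-o(1))\alpha$ by Lemma~\ref{lower}. By Lemma~\ref{clean}(1), the triple is
thus clean with probability at least $\kappa-o(1)$.

Let $W$ be the rational set of characters with $\nu(\chi)>K\alpha$ or
$\nu'(\chi)>\eps_1\alpha$, where $\eps_1\to0$ so slowly that $\mu(W)\le\kappa/16+o(1)$;
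this is possible by \eqref{eq:short}. The mean of $\delta_W$ over $R$ is $\alpha\mu(W)$,
and a clean triple has $\delta_W(v_i,v_i^g)\ge\mu(W\cap Y(g))-o(\alpha)$ by
\eqref{eq:cover}. By Markov's inequality, with probability at least $\kappa/2$ the triple is
clean and $Y=Y(g)$ satisfies $\mu(W\cap Y)\le\alpha/4$. Fix such a triple.

If $\mu(Y\cap Y(g'))\ge\alpha/2$, then $\mu((Y\setminus W)\cap Y(g'))\ge\alpha/4$. By the
definition of $W$ and Markov's inequality, this has probability at most $5K\alpha$, and the
triples which are not clean contribute only $o(\alpha)$ to it. In particular, (1) holds.

Let $B_j$ be the set of clean $R$-triples whose voltage $g'$ satisfies
$\mu(Y\setminus Y(g'))\le2t_j\alpha$. These sets decrease with $j$, and $B_1$ has
probability at most $5K\alpha$. So there is $j\le j_0$ such that $B_j\setminus B_{j+1}$ has
probability at most $\kappa\alpha/3$. A single value of $j$ serves for a set of initial
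triples of probability at least $\kappa/(2j_0)$, and these are the good triples.

It remains to prove (2). Let $\chi\in Y(h)$, and let $p$ be a common prime divisor of
$\ord\chi$ and $\ord h$; then $p>k$ because $\chi\notin Z$. By Lemma~\ref{lower}, applied to a
character of order $p$, the group $\la g'\ra$ contains the Sylow $p$-subgroup of $C$ with
probability at least $\kappa\alpha$. In that event $Y(g')$ contains $\chi$ and $Y(p)$, so
$\mu(Y\setminus Y(g'))\le 2t_j\alpha$. Discard the triples which are not clean and those
in $B_j\setminus B_{j+1}$. We find that, with probability at least $\kappa\alpha/2$, the
triple lies in $B_{j+1}$ and $\chi\in Y(g')$. For a triple in $B_{j+1}$ we have
$\mu(Y(g')\setminus Y)\le3t_{j+1}\alpha$, since $Y$ and $Y(g')$ both have measure
$\alpha+o(\alpha)$. Summing over $\chi\in Y(h)\setminus Y$ with weights $\mu(\chi)$ gives
$$
\mu(Y(h)\setminus Y)\cdot\kappa\alpha/2\le5K\alpha\cdot3t_{j+1}\alpha,
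$$
which is (2).
\end{proof}

Fix this $j$, and write $t=t_j$ and $\Lambda(v,w)=\Lambda_j(v,w)$. For a good triple with
voltage $g$, the set $Y(g)$ is non-empty, so $\ord g$ has a prime divisor
$p>\alpha^{-1/2}$. By Lemma~\ref{clean}(1),
\begin{equation}\label{eq:prime}
Y(p)\subseteq Y(g),\quad\text{and both sets have measure }\alpha+o(\alpha).
\end{equation}

\begin{lem}\label{jump}
If $(v,w)\in R$ and $z\in\Lambda(v,w)$, then
$\max(\delta(v,z),\delta(w,z))\le(1+t/50)\alpha$.
\end{lem}
\begin{proof}
It suffices to bound $\delta(S_j)$ and $\delta(S_j')$. Choose $(v,w,z)$ uniformly subject to
$(v,w)\in R$, $(v,z)\in S_j$ and $(w,z)\in S_j'$, and represent the three points at random
as images of base points under elements $a,b,c\in C$. Each of the three pairs is uniformly
distributed on its relation. So, with positive probability, the resulting $R$-triple is good
and the other two triples satisfy Lemma~\ref{clean}(2). Fix such a choice, let $Y=Y(b/a)$,
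and take $p$ as in \eqref{eq:prime} for $g=b/a$.

One of the voltages $c/a$ and $c/b$, say $h$, has order divisible by $p$. Then
$Y(p)\subseteq Y(h)$, so the last inequality of Lemma~\ref{clean}(2) fails, and the triple of
$h$ is clean. Hence $z$ lies in the orbit of $v$ and $w$, and the third triple is clean too.
By Lemma~\ref{clean}(1), $\mu(Y(h))\le(1+t)\alpha+o(\alpha)$, and for each prime $q>k$
dividing $\ord h$,
$$
\mu(Y\setminus Y(q))\le\mu(Y\setminus Y(h))+\mu(Y(h)\setminus Y(q))\le t\alpha+o(\alpha)\le 2t\alpha.
$$
Lemma~\ref{good}(2) now gives $\mu(Y\cup Y(h))\le(1+t/100)\alpha+o(\alpha)$. This union
contains both $Y(c/a)$ and $Y(c/b)$, and we conclude by Lemma~\ref{clean}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
Let $(i,i,g)$ be good. Put $v=v_i$, $w=v^g$, $Y=Y(g)$, $\Lambda=\Lambda(v,w)$ and
$\delta^*=\delta_{\Ch\setminus Y}$, and take $p$ as in \eqref{eq:prime}. Then
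$\delta^*(v,w)=o(\alpha)$. For any point $z=v_l^c$, the prime $p$ divides the order of $c$
or of $c/g$. So \eqref{eq:cover} and \eqref{eq:prime} give
$\max(\delta_Y(v,z),\delta_Y(w,z))=\alpha+o(\alpha)$. Together with Lemma~\ref{jump}, this
yields
\begin{equation}\label{eq:line}
\delta^*(v,z)\le t\alpha/2\ \Longrightarrow\ z\in\Lambda\ \Longrightarrow\
\delta^*(v,z)\le t\alpha/40.
\end{equation}
If $z,z^c,y\in\Lambda$, then the triangle inequality along $v,z^c,v^c,y^c$ gives
$\delta^*(v,y^c)\le9t\alpha/40$, so $y^c\in\Lambda$. Thus $\Lambda$ is a block for $C$.
Its set-wise stabiliser $D$ in $C$ contains $g$ and has at most $k$ orbits on $\Lambda$.
Therefore $k!\,|\Lambda|/|D|$ is an integer not exceeding $k\cdot k!$, and $|\Lambda|$ and
$|D|$ have the same prime divisors greater than $k\cdot k!$. In particular, $p$ divides
$|\Lambda|$.

Now take any good triple, with corresponding objects $v'$, $Y'$, $\Lambda'$ and $D'$. As
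$|\Lambda'|=|\Lambda|$, the prime $p$ divides $|D'|$. Since $C$ is cyclic, $D'$ contains
the elements $h\in\la g\ra$ of order $p$. By \eqref{eq:cover} and by \eqref{eq:line} for
$\Lambda'$,
$$
\mu(Y(p)\setminus Y')=\delta_{Y\setminus Y'}(v',(v')^h)+o(\alpha)\le t\alpha/40+o(\alpha).
$$
Hence $\mu(Y\cap Y')\ge\alpha/2$. The good triples have probability $\gtrsim1$, so this
contradicts Lemma~\ref{good}(1).
\end{proof}

\section{Rational idempotents}\label{sec:rat}
In this section we prove the rational version of Theorem~\ref{main}.

\begin{prop}\label{rational}
$m_E\gtrsim n$ for all $E\in\E$.
\end{prop}

Proposition~\ref{gap} will be used only through the following consequence of
\eqref{eq:faith}:
\begin{equation}\label{eq:robust}
\mu_E(\Phi(c))\gtrsim1\quad\text{for all }E\in\E\text{ and }1\ne c\in C.
\end{equation}
For projections $F,F'\in\A$ put $a_v(\chi)=\|F\Pi_\chi e_v\|^2\le k^2/N$, and define
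$a'_v(\chi)$ likewise. The matrix $F\circ\overline{F'}\in\A$ is positive semidefinite. Since
$F(v,v^c)=\sum_\chi a_v(\chi)\chi(c)$, we have
\begin{equation}\label{eq:conv}
\tr\big((F\circ\overline{F'})\Pi_\eta\big)=\sum_v\sum_\chi a_v(\chi\eta)a'_v(\chi).
\end{equation}

\begin{lem}\label{overlap}
Let $E\in\E$, let $F\ne0$ be a sum of idempotents $E_\psi$ of distinct constituents of $E$,
and let $q\to\infty$ be a prime power dividing $n$. Suppose that $\supp F$ is invariant
under $\chi\mapsto\chi^a$ whenever $\gcd(a,n)=1$ and $a\equiv1\pmod{n/q}$. Then
$B=F\circ\overline F$ satisfies $\tr(BE')\gtrsim m_{E'}m_F/N$ for some $E'\in\E$.
\end{lem}
\begin{proof}
Let $q$ be a power of $p$, let $Q\le\Ch$ have order $q$, and let $c\in C$ have order $p$.
A character $\chi\in\Phi(c)$ is faithful on the Sylow $p$-subgroup of $C$. So it has at least
$q/2$ images $\chi^a$ as in the statement, all lying in $\chi Q$. By \eqref{eq:conv} and the
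Cauchy--Schwarz inequality, with $H$ running over the cosets of $Q$,
$$
\tr(B\Pi_Q)=\sum_v\sum_H\Big(\sum_{\chi\in H}a_v(\chi)\Big)^2
\ge\frac1N\sum_H\big(\tr(F\Pi_H)\big)^2\ge\frac{q\,m_F}{2N}\,\mu_F(\Phi(c)).
$$
Here $\mu_F(\Phi(c))=\mu_E(\Phi(c))\gtrsim1$. The matrix $B$ has non-negative entries and row
sums $m_F/N$, so $\tr(B\Pi_1)\le km_F/N$. Hence the class $Y$ of some $\eta\in Q$,
$\eta\ne1$, satisfies $\tr(B\Pi_Y)\gtrsim|Y|m_F/N$. By Lemma~\ref{basic}(1),
$$
\tr(B\Pi_Y)=|Y|\sum_{E'\in\E}\tr(E'\Pi_\eta)\,\frac{\tr(BE')}{m_{E'}},
$$
and the numbers $\tr(E'\Pi_\eta)$ add up to at most $k$.
\end{proof}

The first half of the next proof is a standard argument with large Fourier coefficients
(compare \cite[Chapter~4]{TV}).

\begin{lem}\label{subgroup}
Let $X\subseteq\Ch$ be a rational set of size at most $m$ and energy at least $m^3/K$.
Then there is a subgroup $L\le\Ch$ with $|L|=O(m)$ and $|X\cap L|\gtrsim m$, where the
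constants depend only on $K$.
\end{lem}
\begin{proof}
Take $Q$ and $K'$ from Theorem~\ref{GR}, and let $\phi(c)$ be the mean of $\chi(c)$ over
$\chi\in Q^2$. Then
$$
\sum_c|\phi(c)|^2\le\frac{K'n}m\quad\text{and}\quad
\sum_c|\phi(c)|^{2j}\ge\frac n{|Q^{2j}|}\ge\frac n{K'(2j)^{K'}m}.
$$
Taking $j$ large, we see that for each fixed $\eps>0$ the set
$S=\{c:|\phi(c)|\ge1-\eps\}$ has size $\gtrsim n/m$. Let $c\in S$ and
$z=\phi(c)/|\phi(c)|$. The mean of $|\chi(c)-z|^2$ over $Q^2$ is at most $2\eps$, so its
mean over $\chi_1Q$ is at most $2^{K'+1}\eps$ for every $\chi_1\in Q$. It follows that
$|\chi_1(c)-\chi_2(c)|\le2(2^{K'+1}\eps)^{1/2}$ for all $\chi_1,\chi_2\in Q$.

Let $Y$ be the union of those classes in $X$ of which a proportion at least $1/(2K')$ lies
in $Q$. Then $|Y|\ge m/(2K')$. If $\eps$ is small enough, then $(*)$ provides a constant
$f_0$ such that $\chi(c)$ has order at most $f_0$ for all $\chi\in Y$ and $c\in S$. As $C$ is
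cyclic, the map $c\mapsto c^{f_0!}$ has fibres of size at most $f_0!$, and it sends $S$ into
$Y^\perp$. So $L=\la Y\ra$ has order $n/|Y^\perp|=O(m)$.
\end{proof}

Suppose that Proposition~\ref{rational} is false. For the rest of the section we keep the
following notation.
\medskip

\begin{quote}
$E\in\E$ has the least rank $m$, and $x_v$, $\delta$ and $\mu$ are defined by $E$.
\\[+1ex]
$\Delta=n/m$, so that $\Delta\to\infty$ and $\Delta=o(n)$.
\end{quote}

\begin{lem}\label{pieces}
There are a symmetric $(0,1)$-matrix $M\in\A$ with row sums $\gtrsim\Delta$, and boundedly
many symmetric $C$-invariant $(0,1)$-matrices $M_j$ and subgroups $D_j\le C$, such that
\begin{enumerate}[{\rm (1)}]
\item $|D_j|\asymp\Delta$, and $|D_j\cap D_{j'}|=o(\Delta)$ for $j\ne j'$;
\item $D_j$ contains the set-wise stabiliser in $C$ of each connected component of $M_j$;
\item $M-\sum_jM_j$ has $o(\Delta)$ non-zero entries in each row.
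\end{enumerate}
\end{lem}
\begin{proof}
We proceed in three steps.
\medskip

\noindent{\it Step~1.} Decomposition of $X=\supp E$.
\medskip

Apply Lemma~\ref{overlap} with $F=E$ and with $q$ the largest prime power dividing $n$.
As $m_{E'}\ge m$, we get $\tr B^2\ge(\tr BE')^2/m_{E'}\gtrsim m^3/N^2$. On the other hand,
$B$ is positive semidefinite, so \eqref{eq:conv} gives
$$
\tr B^2\le\sum_\eta\big(\tr B\Pi_\eta\big)^2\le k^8N^{-2}\sum_\eta|X\cap X\eta|^2.
$$
Thus $X$ has energy $\gtrsim m^3$.

Apply Lemma~\ref{subgroup} to $X$, remove the subgroup obtained, and repeat. The set that
remains is rational, and for fixed $r$ its energy drops below $m^3/r$ after boundedly many
rounds. Whenever two of the subgroups intersect in $\gtrsim m$ elements, replace them by
their product. After a diagonal passage to a subsequence we have, for every fixed $r\ge 1$,
subgroups $L_{j,r}$, $1\le j\le b(r)$, with the following properties. They have order
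$\asymp m$, with constants depending on $r$. For the same $r$ they pairwise intersect in
$o(m)$ elements. Moreover $L_{j,r}\le L_{j,r+1}$, $\mu(L_{1,1})\gtrsim1$, and
$X_r=X\setminus\bigcup_jL_{j,r}$ has energy at most $m^3/r$.
\medskip

\noindent{\it Step~2.} Definition of $M$, $M_j$ and $D_j$.
\medskip

Let the $v_i$ represent the $C$-orbits. We may assume that the limits
$\tau(i,j,r)=\lim\|x_{v_i}\|^2_{L_{j,r}}$ exist. They are non-decreasing in $r$, and their
sum over $j$ is at most $1$. Let $\tau>0$ be their supremum. The set $\mathcal J$ of those $j$
for which some $\tau(i,j,r)$ exceeds $\tau/2$ is finite. Fix $\eps\in(0,\tau/20)$, small in
terms of $\tau$ and $k$. Fix $r_0$ such that $\tau(i,j,r)\le\tau(i,j,r_0)+\eps$ for all $i$,
all $j\in\mathcal J$ and all $r\ge r_0$, and such that $\tau(i,j,r_0)\ge\tau-\eps/2$ for
some $i$ and $j$. Write $L_j=L_{j,r_0}$.

Put $u(v,w)=\la x_v,x_w\ra$, and let $M\in\A$ be the adjacency matrix of the set of pairs
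with $u(v,w)\ge\tau-\eps$. The mean of $u(v_i,v_i^c)$ over $c\in L_j^\perp$ is
$\|x_{v_i}\|_{L_j}^2$. As $u\le1$ and $|L_j^\perp|\asymp\Delta$, the row sums of $M$ are
$\gtrsim\Delta$. For $j\in\mathcal J$ let $M_j$ be the adjacency matrix of the pairs of $M$
which satisfy
$$
\|x_v\|_{L_j}^2\ge\tau/2,\qquad\|x_w\|_{L_j}^2\ge\tau/2,\qquad\delta_{L_j}(v,w)\le5\eps.
$$

Let $v$ lie in a component of $M_j$ with more than one point. As in
Subsection~\ref{sub:volt}, the stabiliser of this component is generated by elements $c$
which move $v$ by fewer than $2k$ steps, so that $\delta_{L_j}(v,v^c)\le20k^2\eps$. As $\eps$
is small, Lemma~\ref{basic}(4) gives $\|x_v\|^2_{L_j\cap\Phi(c)}\le\tau/4$. By
\eqref{eq:mass}, the subgroup $L_j\setminus\Phi(c)$ then has order $\gtrsim m$. In other
words, $c$ has bounded order modulo $L_j^\perp$. The same is true for elements of point
stabilisers. Since $C$ is cyclic, all these elements lie in one subgroup $D_j$ containing
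$L_j^\perp$ with bounded index. This proves (2). Part (1) follows from
$|L_j^\perp\cap L_{j'}^\perp|=n|L_j\cap L_{j'}|/(|L_j||L_{j'}|)=o(\Delta)$.
\medskip

\noindent{\it Step~3.} Proof of (3).
\medskip

A component of $M_j$ lies in at most $k$ orbits of $D_j$. So components of $M_j$ and $M_{j'}$
share $o(\Delta)$ points if $j\ne j'$. It remains to count, for fixed $v$, the $w$ for which
$(v,w)$ belongs to $M$ but to no $M_j$.

Fix $r\ge r_0$, and let $u_j$ and $u_0$ be the contributions of $L_{j,r}$ and $X_r$ to the
inner product $u$. By \eqref{eq:mass}, $u=u_0+\sum_{j\ge1}u_j+o(1)$. For $j\ge1$ the function
$w\mapsto u_j(v,w)$ is constant on the orbits of $L_{j,r}^\perp$, and its sum of squares is at
most $N/m$. So $|u_j|\ge\eps/b(r)$ holds on boundedly many of these orbits, and it holds for
two different $j$ at only $o(\Delta)$ points. The function $c\mapsto u_0(v,w^c)$ is a
combination of characters from $X_r$, with coefficients of absolute value at most $k^3/m$.
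Thus $\sum_w|u_0(v,w)|^4\le k^{13}\Delta/r$, and $|u_0|\ge\eps$ holds at no more than
$k^{13}\eps^{-4}\Delta/r$ points.

Let $w$ be none of these exceptional points, and let $u(v,w)\ge\tau-\eps$. Then
$u_j(v,w)\ge\tau-4\eps$ for some $j\ge 1$. Both $\|x_v\|^2_{L_{j,r}}$ and
$\|x_w\|^2_{L_{j,r}}$ are at most $\tau+o(1)$. So both are at least $\tau-8\eps$, and
$\delta_{L_{j,r}}(v,w)\le5\eps$. Hence $j\in\mathcal J$, and $(v,w)$ belongs to $M_j$ by the
choice of $r_0$. As $r$ is arbitrary, (3) follows.
\end{proof}

Next we replace this approximate decomposition by an exact one.

\begin{lem}\label{exact}
After replacing each $D_j$ by a subgroup of bounded index, there are symmetric
$C$-invariant integer matrices $G_j$, not all zero, such that $\sum_jG_j\in\A$. Each $G_j$
has bounded entries and $O(\Delta)$ non-zero entries in a row, and $G_j(v,w^c)=G_j(v,w)$ for
all $c\in D_j$.
\end{lem}
\begin{proof}
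Let $\lambda$ be the largest operator norm of the $M_j$. By Lemma~\ref{pieces},
$\lambda\asymp\Delta$, the components of $M_j$ have size $O(\Delta)$, and $M_jM_{j'}$ has
entries $o(\Delta)$ for $j\ne j'$. So, for every fixed $s\ge2$, we have entrywise
\begin{equation}\label{eq:power}
\Delta(M/\lambda)^s=\sum_j\Delta(M_j/\lambda)^s+o(1).
\end{equation}

Up to the action of $C$, each $M_j$ has at most $k$ components. Let $\Lambda$ be one of them,
let $D$ be its stabiliser, and let $T$ be the restriction of $M_j/\lambda$ to $\Lambda$. If
$|\Lambda|=o(\Delta)$, then $\Delta T^s$ has entries $o(1)$. Otherwise $D$ has bounded index
in $D_j$. As $\tr T^2=O(1)$, we may assume that a fixed number $b\ge0$ of eigenvalues of $T$
tend to $\pm1$, and that the others have absolute value at most a constant $\rho\in(0,1)$.
Choose an orthonormal basis of common eigenvectors of $T$ and $D$. Their entries have constant
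modulus on $D$-orbits, so they are $O(\Delta^{-1/2})$. If $P$ is the projection for the $b$
extreme eigenvalues, then for even $s$ we have entrywise
$$
\Delta T^s=\Delta P+O(\rho^s)+o(1),
$$
where the constant in $O(\rho^s)$ does not depend on $s$.

Let $y$ be a basis vector whose eigenvalue tends to $\sigma=\pm1$, and let $\xi$ be the
character by which $D$ acts on it. Write $y_v=|y_v|\omega_v$ with $|\omega_v|=1$. Since $T$
has non-negative entries and norm at most $1$,
$$
\sum_{v,w}T(v,w)|y_v||y_w|\to1\quad\text{and}\quad
\sum_{v,w}T(v,w)|y_v||y_w|\,|1-\sigma\omega_v\overline{\omega_w}|^2\to0.
$$
We have $|1-z^a|\le a|1-z|$ when $|z|=1$. So, for fixed $a\ge1$, the unit vector
$(|y_v|\omega_v^a)_v$, on which $D$ acts by $\xi^a$, has Rayleigh quotient tending to
$\sigma^a$. Thus $\xi^a$ is one of the at most $b$ characters attached to the extreme
eigenvalues. Taking $a=1,\dots,b+1$ shows that $\xi$ has order at most $b$.

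Consequently $P(v,w^c)=P(v,w)$ for all $c$ in a subgroup of bounded index in $D$. The
symmetric matrix $\Delta P$ therefore has boundedly many different entries, and we may assume
that they converge. Replace them by their limits, and let $H_j$ be the $C$-invariant matrix
which has the resulting blocks on the components of size $\asymp\Delta$ and is zero
elsewhere. Some $T$ has norm $1$, and then $\tr P\ge1$, so some $H_j$ is non-zero.

The entries of $H=\sum_jH_j$ lie in a fixed finite set of real numbers. By \eqref{eq:power},
for a large fixed even $s$ the matrix $H$ is obtained by rounding each entry of
$\Delta(M/\lambda)^s\in\A$ to the nearest member of this set. Hence $H\in\A$. Finally, choose
a $\Q$-linear map $\ell:\mathbb R\to\Q$ which takes integer values, not all zero, on the
entries of the $H_j$, and obtain $G_j$ by applying $\ell$ to the entries of $H_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rational}]
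Take $G_j$ and $D_j$ from Lemma~\ref{exact}, and put $G=\sum_jG_j$ and $L_j=D_j^\perp$. Note
that $|L_j\cap L_{j'}|=o(m)$ for $j\ne j'$, and that $G_j$ vanishes on $V_\chi$ unless
$\chi\in L_j$. A non-zero row of $G_j$ has $\asymp\Delta$ non-zero entries, and only
$o(\Delta)$ of their positions are shared with other $G_{j'}$. So $G\ne0$. As $\Delta=o(N)$,
the matrix $G$ is not a multiple of $J$. Hence $G$ has a non-zero eigenvalue $z$ on the range
of some $E'\in\E$. By Lemma~\ref{basic}(1), $z$ is an eigenvalue of $G$ on $\Pi_YV$ for every
class $Y\subseteq\supp E'$. In particular, $\supp E'\subseteq\bigcup_jL_j$.

Since $m_{E'}\ge m$, the characters lying in more than one $L_j$ have $\mu_{E'}$-measure
$o(1)$. By \eqref{eq:robust}, the complement of each $L_j$ has $\mu_{E'}$-measure $\gtrsim1$.
So there are at least two indices $j$ such that some class in $\supp E'$ lies in $L_j$ and in
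none of the other subgroups. For such a $j$, the number $z$ is an eigenvalue of $G_j$ on the
functions constant on $D_j$-orbits. There $G_j$ acts by the matrix with entries
$G_j(v,w)|w^{D_j}|$, and so $k!\,z/|D_j|$ is an algebraic integer.

If $j\ne j'$ are two such indices, it follows that
$k!\,z/\operatorname{lcm}(|D_j|,|D_{j'}|)$ is a non-zero algebraic integer. As $C$ is
cyclic, the denominator equals $|D_j||D_{j'}|/|D_j\cap D_{j'}|$, and its ratio to $\Delta$
tends to infinity. All conjugates of $z$ are eigenvalues of $G$, so they are $O(\Delta)$. Our
algebraic integer thus has norm of absolute value less than $1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
Since $\psi(1)\le k$ and the rank of $\X$ equals $\sum_\psi\psi(1)^2$, it is enough to bound
$N/m_\psi$ for the non-principal characters $\psi$. Suppose that this ratio tends to infinity
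along a sequence in $\PP(k)$. Then $n\to\infty$. By Proposition~\ref{rational}, $|\E|$ is
bounded, and some $E\in\E$ has $e\to\infty$ constituents.

As $C$ is intransitive, $V_1$ contains a non-principal irreducible character $\theta$. It
contains all Galois conjugates of $\theta$ as well, so there are at most $k$ of them. By
Proposition~\ref{rational},
\begin{equation}\label{eq:theta}
m_\theta\gtrsim N.
\end{equation}
We reach a contradiction in three steps.
\medskip

\noindent{\it Step~1.} The least valence of a non-diagonal relation tends to infinity.
\medskip

Suppose that a non-diagonal relation $R$ has bounded valence. Then there are boundedly many
$R$-triples, and each has probability $\gtrsim1$. Let $|\chi|$ be the maximum of
$|\chi(g)-1|$ over the voltages $g$ of $R$. A non-zero vector in $V_\chi$ has the form
$v_i^a\mapsto y_i\chi(a)^{-1}$, where we may assume $\max|y_i|=1$. Its Rayleigh quotient for
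the Laplacian $\LL$ of $R$ is
$$
\asymp\sum_{(i,l,g)}|y_i-y_l\chi(g)^{-1}|^2.
$$
The base points are connected by triples with voltage $1$, so this is $\gtrsim|\chi|^2$.

Choose $\chi_0\ne1$ with $|\chi_0|$ least possible. The map $\chi\mapsto(\chi(g))_g$ embeds
$\Ch$ in a torus of bounded dimension, so $|\chi_0|\to0$. Every element of a point stabiliser
is a quotient of two voltages and has order at most $k$, so it lies in the kernel of $\chi_0$.
We can therefore take all $y_i=1$, and $\LL$ has an eigenvalue $\asymp|\chi_0|^2$ on
$V_{\chi_0}$. Let $F\in\A$ be the projection onto the whole eigenspace of this eigenvalue.
Every $\chi\in\supp F$ has $|\chi|=O(|\chi_0|)$, and distinct characters are at distance at
least $|\chi_0|$ in the torus. So $\supp F$, and with it $m_F$, is bounded. Hence some
non-principal $\psi$ has bounded multiplicity.

The multiplicities take at most $|\E|+1$ values, and we may assume that each of these values is
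bounded or tends to infinity. Let $\mathcal I$ be the sum of the ideals $\A E_{\psi'}$ with
$m_{\psi'}$ bounded. It contains $J$ and $E_\psi$. The entrywise product of two matrices of
bounded rank has bounded rank, so $\mathcal I$ is closed under $\circ$. By primitivity, the
diagonal value of $E_\psi$ occurs nowhere off the diagonal. Thus the identity matrix is an
entrywise polynomial in $E_\psi$, and $\mathcal I=\A$. This contradicts \eqref{eq:theta}.
\medskip

A projection $F\in\A$ satisfies $\sum_w|F(v,w)|^2=F(v,v)\le1$. So Step~1 yields
\begin{equation}\label{eq:off}
F(v,w)=o(1)\quad\text{for all projections }F\in\A\text{ and all }v\ne w.
\end{equation}
For $\chi\in\supp E$, let $T_\chi$ be the set of constituents of $E$ which occur in $V_\chi$.
It has at most $k$ elements, and it is invariant under the subgroup of
$\gal(\overline\Q/\Q)$ fixing the values of $\chi$.
\medskip

\noindent{\it Step~2.} The set $\supp E$ consists of boundedly many classes.
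\medskip

Otherwise there are $\chi\in\supp E$ and a prime power $q\to\infty$ dividing $n/\ord\chi$.
Let $F=\sum_{\psi\in T_\chi}E_\psi$. This matrix is fixed by every Galois automorphism fixing
the $(n/q)$-th roots of unity, so Lemma~\ref{overlap} applies to it. With
Proposition~\ref{rational}, it gives $\tr((F\circ\overline F)E')\gtrsim m_F$ for some
$E'\in\E$. On the other hand, $F(v,v)\le k/e=o(1)$, and \eqref{eq:off} gives
$$
\tr\big((F\circ\overline F)E'\big)=N\sum_w|F(v,w)|^2E'(v,w)
\le N\big(F(v,v)^2+o(1)F(v,v)\big)=o(m_F),
$$
a contradiction.
\medskip

\noindent{\it Step~3.} The final contradiction.
\medskip

Call two constituents of $E$ adjacent if they lie in a common set $T_\chi$. We claim that this
graph has bounded valence. Fix a class $Y\subseteq\supp E$, and let $H$ be the subgroup of
$\gal(\overline\Q/\Q)$ fixing the values of its characters. It is normal with abelian quotient,
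and the quotient is transitive on the $H$-orbits of constituents of $E$. So an automorphism
fixing one constituent fixes every $H$-orbit, and hence every $T_\chi$ with $\chi\in Y$. These
sets are the Galois images of one of them, say $T$. If $\psi\in\sigma T$, then by what we have just
seen $\sigma T$ is determined by $\sigma^{-1}\psi\in T$. Thus at most $k$ of the sets
contain a given $\psi$, and the claim follows from Step~2.

There are therefore two disjoint sets of constituents, each of size $\gtrsim e$, with no edges
between them. The sums $F$ and $F'$ of their idempotents have rank $\gtrsim N$ and disjoint
supports. By \eqref{eq:conv}, the positive semidefinite matrix $F\circ\overline{F'}\in\A$ has
trace $0$ on $V_1$, so it vanishes on $V_1$. As $\theta$ occurs in $V_1$, we get
$(F\circ\overline{F'})E_\theta=0$. A diagonal entry of this equation reads
$$
F(v,v)F'(v,v)E_\theta(v,v)=-\sum_{w\ne v}F(v,w)\overline{F'(v,w)}E_\theta(w,v).
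$$
The left-hand side is $\gtrsim1$ by \eqref{eq:theta}. The right-hand side is $o(1)$, by
\eqref{eq:off} for $E_\theta$ and the Cauchy--Schwarz inequality. This contradiction proves
Theorem~\ref{main}.\qed

\section{Proofs of Theorem~\ref{drg} and Corollary~\ref{graphs}}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{drg}]
Say that a graph has property $\mathrm{C}(k)$ if it admits a cyclic group $C$ of automorphisms
with at most $k$ orbits, whose vertex stabilisers have order at most $k$. Let $\G$ be a
distance-regular graph with this property.

If $\G$ is bipartite, then its halved graphs have property $\mathrm{C}(k)$, as one sees from
the subgroup of $C$ preserving the two halves. Suppose that $\G$ is antipodal, with classes of
size $r$. A class $B$ is a union of at most $k$ orbits of its set-wise stabiliser $C_{\{B\}}$.
So $k!\,r/|C_{\{B\}}|$ is an integer not exceeding $k\cdot k!$. As $C$ is cyclic, the
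intersection of all the groups $C_{\{B\}}$ has index at most $(k\cdot k!)!$ in each of them.
Thus the folded graph has property $\mathrm{C}(k')$ for $k'=(k\cdot k!)!$.

Now let $\G$ be a distance-regular $k$-circulant of valence at least $3$ and diameter
$D\ge12$. By halving at most once and folding at most once, one obtains a primitive
distance-regular graph $\G'$ of valence at least $3$ and diameter at least
$\lfloor D/4\rfloor$ (see \cite[Section~4.2A]{BCN}). By the above, $\G'$ has property
$\mathrm{C}(k')$. The cyclic group is not transitive on $\G'$, because a primitive
distance-regular circulant is a cycle, a complete graph or a Paley graph~\cite{MP}. So
Theorem~\ref{main} applies to the distance scheme of $\G'$, and $\lfloor D/4\rfloor<c(k')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{graphs}]
The adjacency matrix $A$ of $\G$ lies in the algebra of a primitive $k$-circulant scheme,
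namely the orbital scheme of its automorphism group or its distance scheme. The diameter of
$\G$ is less than the rank of this scheme. An eigenvalue $z\ne d$ has multiplicity at least
$N/c(k)$, and $\tr A^2=Nd$, so $z^2\le c(k)d$.

Let $O$ be an orbit. The vector $y=\mathbf 1_O-\frac1k\mathbf 1$ is orthogonal to $\mathbf 1$,
and $\|y\|^2\le N/k$. Hence $\|Ay\|^2\le c(k)dN/k$. The entry of $Ay$ at $v$ is the number of
neighbours of $v$ in $O$ minus $d/k$, and it is constant on the orbit of $v$, which has $N/k$
points. So its absolute value is at most $\sqrt{c(k)d}$. If $O$ induces a cycle, then
$d/k\le2+\sqrt{c(k)d}$. This bounds $d$, and the bound on the diameter then bounds $N$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} M.~Anagnostopoulou-Merkouri and P.~J.~Cameron, Association schemes with given
stratum dimensions: on a paper of Peter M.~Neumann, arXiv:2208.04049.
\bibitem{BI} E.~Bannai and T.~Ito, {\em Algebraic Combinatorics I: Association Schemes},
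Benjamin/Cummings, 1984.
\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier, {\em Distance-Regular Graphs},
Springer, 1989.
\bibitem{GR} B.~Green and I.~Z.~Ruzsa, Freiman's theorem in an arbitrary abelian group,
{\em J.~London Math.~Soc.} 75 (2007), 163--175.
\bibitem{GMPS} S.~Guest, J.~Morris, C.~E.~Praeger and P.~Spiga, Finite primitive permutation
groups containing a permutation having at most four cycles, arXiv:1307.6881.
\bibitem{HDL} X.~Huang, K.~C.~Das and L.~Lu, Distance-regular Cayley graphs over dicyclic
groups, arXiv:2202.02939.
\bibitem{JMSV} R.~Jajcay, \v{S}.~Miklavi\v{c}, P.~\v{S}parl and G.~Vasiljevi\'c, On certain
edge-transitive bicirculants, {\em Electron.~J.~Combin.} 26 (2019), \#P2.6.
\bibitem{KMM} I.~Kov\'acs, D.~Maru\v{s}i\v{c} and M.~Muzychuk, Primitive bicirculant association
schemes and a generalization of Wielandt's theorem, {\em Trans.~Amer.~Math.~Soc.} 362 (2010),
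3203--3221.
\bibitem{KR} I.~Kov\'acs and J.~Ruff, On certain edge-transitive bicirculants of twice odd
order, {\em Electron.~J.~Combin.} 29 (2022), \#P3.48.
\bibitem{KMM2} K.~Kutnar, D.~Maru\v{s}i\v{c} and \v{S}.~Miklavi\v{c}, On 3-isoregularity of
multicirculants, arXiv:2501.18217.
\bibitem{MP} \v{S}.~Miklavi\v{c} and P.~Poto\v{c}nik, Distance-regular circulants,
{\em European J.~Combin.} 24 (2003), 777--784.
\bibitem{MP2} \v{S}.~Miklavi\v{c} and P.~Poto\v{c}nik, Distance-regular Cayley graphs on
dihedral groups, {\em J.~Combin.~Theory Ser.~B} 97 (2007), 14--33.
\bibitem{M} P.~M\"uller, Permutation groups with a cyclic two-orbits subgroup and monodromy
groups of Laurent polynomials, {\em Ann.~Sc.~Norm.~Super.~Pisa Cl.~Sci.} 12 (2013), 369--438.
\bibitem{TV} T.~Tao and V.~Vu, {\em Additive Combinatorics}, Cambridge University Press, 2006.
\bibitem{W1} H.~Wielandt, Primitive Permutationsgruppen vom Grad $2p$, {\em Math.~Z.} 63
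(1956), 478--485.
\bibitem{W2} H.~Wielandt, {\em Finite Permutation Groups}, Academic Press, 1964.
\end{thebibliography}
\end{document}
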